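# List-Decodable Insertion and Deletion Codes Beyond the Random-Coding Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study codes of length $n$ that are list-decodable from a fixed number $t$ of insertions and deletions with a fixed list size $\ell$. The sphere-packing bound requires about $t\log n$ bits of redundancy. The best known existence bounds have the leading term of random coding, $(1+1/\ell)\,t\log n$. We show that this leading term is not optimal for any $t$, any $\ell\ge2$ and any fixed alphabet. Redundancy $c_\ell\,t\log n+O(\log\log n)$ suffices, where $c_\ell<1+1/\ell-1/(8\ell^2)$ does not depend on $t$ or on the alphabet. For lists of size two, $c_2=6\sqrt{14}-21<1.45$. The construction is existential and has two ingredients. The first is a description of each codeword as a sparse set of edits of a center word, which lets a binary BCH code separate codewords with a common center. The second is an expurgation rule that counts competing centers instead of competing codewords.

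## I. Introduction

The cost of protecting a word against $t$ insertions and deletions, or *indels*, is one of the oldest open questions in coding theory. Levenshtein [1] showed that the least redundancy of a code of length $n$ lies, to first order, between $t\log n$ and $2t\log n$. The Varshamov–Tenengolts codes [2] settle the case $t=1$.

For $t\ge2$, explicit constructions [3], [4] have approached the upper bound and recently reached it [5]. Alon *et al.* [6] gained a logarithmic factor in code size, and En Gad [7] lowered the coefficient of $\log n$ to $2t-1$. The question also underlies coding for arrays. Welter, Bitar, Wachter-Zeh and Yaakobi [8] derive their lower bound for criss-cross deletions from the one-dimensional problem. Their construction uses one-dimensional codes to reduce synchronization errors to erasures.

This paper considers list decoding [9], where the decoder may return up to $\ell$ codewords. For fixed $\ell$ the lower bound is still $t\log n-O(1)$, while choosing codewords at random and expurgating gives
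$$\Bigl(1+\frac1\ell\Bigr)t\log n+O(1). \tag{1}$$
Guruswami and Håstad [4] attained this leading term explicitly for two deletions and $\ell=2$. Lin [10] proved (1) for deletions and subtracted a term $(\log\log n)/\ell$. Con, Gabrys, Singhvi and Yaakobi [11] matched (1) with polynomial-time codes that also tolerate substitutions. To our knowledge, no smaller coefficient than that of (1) has been published for $t\ge2$ and fixed $\ell\ge2$. The coefficient $2t-1$ of [7] is never smaller in this range.

Our contribution is to lower this coefficient for all such parameters. Put
$$v_\ell=\frac{2}{2\ell+\sqrt{4\ell^2-2\ell+2}},\qquad c_\ell=1+2v_\ell-v_\ell^2 .$$

**Theorem 1.** *Fix $q\ge2$, $t\ge1$ and $\ell\ge2$. For all large $n$ there is a $q$-ary code of length $n$ that is list-decodable, with list size $\ell$, from any combination of at most $t$ insertions and deletions, and whose redundancy is at most*
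$$c_\ell\,t\log n+O(\log\log n)$$
*bits. Moreover, $c_\ell<1+\frac1\ell-\frac1{8\ell^2}$.*

Thus the codes are larger than those of [10], [11] by a power of $n$ whose exponent grows linearly with $t$. For example, $c_2=6\sqrt{14}-21$ and $c_3=8\sqrt2-10$. Theorem 11 gives sharper values for small $t$. For $\ell=2$, the coefficients of $\log n$ are as follows.

| | $t=2$ | $t=3$ | $t=4$ | any $t\ge 2$ |
|---|---|---|---|---|
| Previously known | $3$ | $9/2$ | $6$ | $1.5\,t$ |
| This paper | $30/11$ | $21/5$ | $17/3$ | $<1.45\,t$ |

We fall short of the optimal coefficient, since a gap to the lower bound $t$ remains. Unlike the codes of [11], ours come without efficient algorithms and do not handle substitutions.

Several of the tools are borrowed. Algebraic checksums of sparse sets are classical in constant-weight coding [12]. Random centers with independent clocks come from correlated sampling and low-diameter decompositions [13], [14]. Words without repeated substrings are a standard device, and Claim 2 adapts an argument of En Gad [7]. Expurgation in the hypergraph of bad lists is used in [10], [11]. What we add is the sparse description around centers and a rule for choosing which member of a bad list to remove.

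## II. Definitions and Preliminaries

Let $\Sigma$ be an alphabet of size $q$. Logarithms without a subscript have base $2$. The parameters $q,t,\ell$ are fixed and $n$ is large. We write $\widetilde O(f)$ for a quantity that is at most $f\cdot(\log n)^{O(1)}$.

An *edit at position $i$* either deletes the $i$th symbol of a word or inserts a symbol that becomes the $i$th. Undoing an edit is again an edit at the same position. A *script* is a sequence of edits applied one after another. The distance $d(u,w)$ is the least length of a script taking $u$ to $w$. Equivalently, it is the least number of unmatched symbols in an *alignment*, that is, an order-preserving matching between equal symbols of $u$ and $w$. Note that $d(u,w)\equiv|u|-|w|\pmod 2$.

**Definition 1.** A code $\mathcal C\subseteq\Sigma^n$ is a *$(t,\ell)$-list indel code* if every word $z$ satisfies $d(x,z)\le t$ for at most $\ell$ codewords $x$. Its redundancy is $n\log q-\log|\mathcal C|$.

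We use the lengths
$$k=\lceil2\log_qn\rceil,\quad K=3k+2,\quad S=(2t+1)(2K+1),\quad D=2S+2,\quad\Delta=2D,$$
all of which are $O(\log n)$.

A word is *$m$-unique* if its substrings of length $m$ are pairwise distinct. Let $\mathcal W$ be the set of $k$-unique words in $\Sigma^n$. In a uniformly random word, two substrings of length $k$ at different positions agree with probability $q^{-k}\le n^{-2}$. Hence $|\mathcal W|\ge q^n/2$. Every run in a word of $\mathcal W$ has length at most $k$.

We also need the parity-check columns of a binary BCH code [15]. For every $N\ge1$ there are vectors $\xi_1,\dots,\xi_N$ in a binary vector space of size at most $(2N)^t$ such that no nonempty set of at most $2t$ of them sums to zero.

## III. Equivalence between Indel and Hamming Distance around a Center

We show that for nearby words obtained from a common word by well-separated edits, the indel distance equals the Hamming distance between the two sets of edits. We first choose one representative among edits with the same effect.

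**Definition 2 (Marks).** A *mark* of a word $u$ of length $m$ is one of the following edits:

- a deletion at position $i$, where $i=m$ or $u_{i+1}\ne u_i$;
- an insertion of a symbol $a$ at position $i$, where $i=m+1$ or $a\ne u_i$.

The position of a mark is one more than the length of the longest common prefix of $u$ and the edited word. Hence distinct marks give distinct words. Every edit can be slid to the right along a run until it becomes a mark with the same effect. In a word of $\mathcal W$, this moves it by at most $k$ positions. There are at most $q+1$ marks at each position.

**Definition 3 (Markings and centers).** A *marking* of $x\in\mathcal W$ is a set $X$ of marks of $x$ whose positions differ pairwise by at least $D$. The pair $(x,X)$ is a *marked word*. Its *center* $X(x)$ is the word obtained by applying all marks of $X$ simultaneously.

Let $c=X(x)$, and let $X^*$ be the set of edits of $c$ that undo the marks of $X$. By Definition 2, these edits are marks of $c$. Their positions differ pairwise by at least $D-1$, and applying them to $c$ gives $x$. Thus $c$ and $X^*$ determine $(x,X)$. Also $|c|\le2n$.

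**Claim 2.** *Every center is $K$-unique.*

*Proof.* Consider two equal substrings of length $K$ in $c=X(x)$. Each contains at most one inserted symbol or deletion gap. Compare them offset by offset. Discard the offsets that hold an inserted symbol in either substring, and cut at the deletion gaps.

At most three intervals remain, of total length at least $3k$, so one has length at least $k$. On that interval, both substrings consist of consecutive symbols of $x$. Since $x$ is $k$-unique, these are the same symbols of $x$. The two substrings therefore start at the same position of $c$. ∎

**Lemma 3.** *If $(x,X)$ and $(y,Y)$ have the same center and $d(x,y)\le2t$, then $|X^*\triangle Y^*|=d(x,y)$.*

*Proof.* Let $c$ be the center. Removing the marks of $X^*\setminus Y^*$ and then adding those of $Y^*\setminus X^*$ shows that $d(x,y)\le|X^*\triangle Y^*|$. For the reverse inequality, fix an optimal alignment of $x$ and $y$.

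Call a stretch of $S$ consecutive symbols of $c$ *free* if no mark of $X^*\cup Y^*$ deletes one of them or inserts between two of them. We first show that some symbol of every free stretch is matched to itself.

Split the copy of the stretch in $x$ into $2t+1$ pieces of length $2K+1$. There are at most $2t$ unmatched symbols in $x$ and $y$ together. Hence some piece is matched in full to a substring of $y$. That substring contains at most one inserted symbol or deletion gap of $Y^*$, so it contains $K$ consecutive symbols of $c$. These are matched to $K$ consecutive symbols of the stretch. By Claim 2, they are the same symbols of $c$.

Now list the marks of $X^*$ and of $Y^*$ by position, listing a common mark twice. Start a new group whenever two consecutive positions differ by more than $S$. Since $2S<D-1$, a group contains at most one mark from each set. Consecutive groups are separated by a free stretch.

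Cut the alignment at a self-matched symbol in each such stretch. Each resulting part aligns two versions of a substring of $c$ that contains a single group.

- If the group has one mark, the two versions differ in length by one. The part then has at least one unmatched symbol.
- If the group has two different marks, the two versions are distinct and their lengths have equal parity. The part then has at least two unmatched symbols.

Summing over the groups gives $d(x,y)\ge|X^*\triangle Y^*|$. ∎

Index the BCH columns by the $N=(q+1)(2n+1)$ possible edits of a word of length at most $2n$. They lie in a space $G$ of size $Q=O(n^t)$. Define the *checksum*
$$H(x,X)=\sum_{e\in X^*}\xi_e\in G.$$

**Corollary 4.**

1. *Distinct markings of the same word have distinct centers.*
2. *If $(x,X)$ and $(y,Y)$ have the same center and the same checksum, and $x\ne y$, then $d(x,y)>2t$.*

*Proof.* The first statement is Lemma 3 with $x=y$. For the second, suppose that $d(x,y)\le2t$. Then $X^*\triangle Y^*$ is a nonempty set of at most $2t$ edits whose columns sum to zero, which is impossible. ∎

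## IV. Upper Bound on the Cardinality

For comparison we recall the sphere-packing bound (see also [10], [11]).

**Lemma 5.** *Every $(t,\ell)$-list indel code has redundancy at least $t\log n-O(1)$.*

*Proof.* Every word of length $n$ has $\sum_{i\le t}\binom{n+t}{i}(q-1)^i\ge\binom{n+t}{t}$ supersequences of length $n+t$ [16]. Each word of length $n+t$ is a supersequence of at most $\ell$ codewords. Hence $|\mathcal C|\binom{n+t}{t}\le\ell q^{n+t}$. ∎

## V. Code Construction

The construction has two parameters: an integer $j$ with $1\le j\le t$, and a real number $\gamma$ with $0<\gamma\le1/(\ell+1)$. We put $\lambda=n^{-\gamma}$.

### A. Road Map

We choose a sparse random set of centers and assign each a random checksum value. A word is selected when it has a marking, with density about $\lambda$, whose center is chosen and whose checksum has the assigned value. By Corollary 4, the members of a list of $\ell+1$ selected words around one received word have distinct centers. We remove a member of each such list in one of two ways.

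First suppose that the edits leading from a member $y$ to a member $x$ mostly avoid each other and the marks of $y$. Those edits can be regarded as additional marks, so the center of $y$ is almost a center of $x$. We then remove $x$. The union bound now runs over centers, and each such edit costs a factor $1/\lambda=n^\gamma$ instead of $n$ (Lemma 9).

Otherwise, the edits crowd together or fall near the marks of every member. Marks are sparse, so such lists are rarer than arbitrary lists by a power of $n$ (Lemma 10). Balancing the two cases gives Theorem 1.

### B. Random Markings

For $x\in\mathcal W$, define a probability distribution on the markings of $x$ by
$$P_x(X)=\frac{\lambda^{|X|}}{Z(x)},\qquad Z(x)=\sum_X\lambda^{|X|}.$$

**Claim 6 (Transfer of marks).** *Let $s$ be a script of at most $2t$ edits taking $y\in\mathcal W$ to $x\in\mathcal W$. Every mark of $y$ at distance more than $\Delta$ from all positions of $s$ corresponds to a mark of $x$ that acts on the same symbols and lies within $2t$ positions of it. This correspondence is injective and takes markings made of such marks to markings of $x$.*

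*Proof.* Each edit shifts indices by at most one. The symbols around such a mark therefore survive as a contiguous block and move by at most $2t$ positions. If the block contains an end of the word, it still does so afterwards. Being a mark depends only on this block, so the edit remains a mark. Distinct marks remain distinct.

If no position of $s$ lies between two such marks, they move by the same amount. Otherwise they are more than $2\Delta$ apart, and they remain at least $2\Delta-2t\ge D$ apart. ∎

**Claim 7.** *Let $x,y\in\mathcal W$.*

1. *For any set $F$ of marks of $x$, we have $P_x(F\subseteq X)\le\lambda^{|F|}$.*
2. *If $d(x,y)\le2t$, then $Z(x)\le2Z(y)$.*

*Proof.* The map $X\mapsto X\setminus F$ is injective on markings that contain $F$. It takes markings to markings and divides the weight by $\lambda^{|F|}$. This proves the first statement.

For the second, fix a script of at most $2t$ edits from $x$ to $y$. By the first statement, a random marking of $x$ has a mark within $\Delta$ of a position of the script with probability at most $2t(2\Delta+1)(q+1)\lambda\le1/2$. By Claim 6, the remaining markings transfer injectively to markings of $y$ of the same size. Hence $Z(y)\ge Z(x)/2$. ∎

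### C. Clusters and Defects

Given a list of positions, possibly with repetitions, link two entries when they differ by at most $2\Delta$. The connected components are the *clusters* of the list. The clusters of a script are those of its list of positions.

A mark is *near* a cluster if it lies within $\Delta$ of one of its entries. A mark is near at most one cluster.

**Definition 4 (Defects).** Let $(y,Y)$ be a marked word and let $s$ be a script starting at $y$. A cluster of $s$ is a *defect* with respect to $Y$ if it has at least two entries or some mark of $Y$ is near it.

For $x\in\mathcal W$ and a word $c$, let $m_x(c)$ be the maximum of $P_y(Y)$ over all marked words $(y,Y)$ such that

- the center of $(y,Y)$ is $c$, and
- some script of at most $2t$ edits takes $y$ to $x$ and has at most $j-1$ defects with respect to $Y$.

If there is no such marked word, put $m_x(c)=0$.

**Definition 5 (Configurations).** A *configuration* consists of a word $z$, marked words $(x_0,X_0),\dots,(x_\ell,X_\ell)$, and scripts $s_0,\dots,s_\ell$, where $s_a$ has at most $t$ edits and takes $z$ to $x_a$.

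For $a\ne b$, let $s_{ab}$ be the script from $x_a$ to $x_b$ that undoes $s_a$ and then applies $s_b$. The configuration is *tangled* if, for all $a\ne b$, the script $s_{ab}$ has at least $j$ defects with respect to $X_a$.

### D. Construction

Let $0<\theta\le1$, and put $p=\theta/Q$.

**Construction 1.** For every word $c$ of length at most $2n$, draw $U_c$ uniformly from $[0,1]$ and $\sigma_c$ uniformly from $G$, all independently. A marked word $(x,X)$ with center $c$ is *selected* if
$$U_c\le\theta P_x(X)\qquad\text{and}\qquad H(x,X)=\sigma_c .$$
A selected marked word $(x,X)$ with center $c$ is *discarded* if at least one of the following holds.

- **(R1)** Some word $c'\ne c$ has $m_x(c')>0$ and $U_{c'}\le\theta m_x(c')$.
- **(R2)** It is the member $(x_0,X_0)$ of a tangled configuration whose members are all selected and have pairwise distinct centers.

The code $\mathcal C$ consists of all $x$ for which some $(x,X)$ is selected and not discarded.

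A marked word $(x,X)$ is selected with probability $pP_x(X)$. Selections of marked words with distinct centers are independent.

## VI. Decoder

On receiving $z$, the decoder enumerates the $O(n^t)$ words of length $n$ within distance $t$ of $z$ and returns those in $\mathcal C$. We make no claim about the complexity of testing membership. It remains to bound the size of the list.

**Lemma 8.** *For every outcome of the random choices, $\mathcal C$ is a $(t,\ell)$-list indel code.*

*Proof.* Suppose that distinct codewords $x_0,\dots,x_\ell$ lie within distance $t$ of a word $z$. For each $a$, choose a marking $X_a$ such that $(x_a,X_a)$ is selected and not discarded. Let $c_a$ be its center. Choosing scripts from $z$ to the words $x_a$ gives a configuration.

If $c_a=c_b$ for some $a\ne b$, then both marked words have checksum $\sigma_{c_a}$. Since $d(x_a,x_b)\le2t$, this contradicts Corollary 4. Thus the centers are pairwise distinct.

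If the configuration is tangled, then (R2) discards $(x_0,X_0)$. Otherwise, some $s_{ab}$ has at most $j-1$ defects with respect to $X_a$. Then $m_{x_b}(c_a)\ge P_{x_a}(X_a)>0$, and so
$$U_{c_a}\le\theta P_{x_a}(X_a)\le\theta m_{x_b}(c_a).$$
Hence (R1) discards $(x_b,X_b)$. Both cases contradict the choice of the markings. ∎

## VII. Redundancy

We bound the loss caused by each rule separately and then choose the parameters.

**Lemma 9.** *Uniformly over $x\in\mathcal W$,*
$$\sum_cm_x(c)=\widetilde O\bigl(n^{2t\gamma+(j-1)(1-2\gamma)}\bigr).$$

*Proof.* For each $c$ with $m_x(c)>0$, fix a marked word $(y,Y)$ and a script $s$ that attain the maximum. Divide the clusters of $s$ into three kinds:

- $g$ clusters that are not defects;
- $h$ clusters with a near mark of $Y$;
- $h'$ other defects, each of which has at least two entries.

Then
$$g+h+2h'\le2t,\qquad h+h'\le j-1. \tag{2}$$
Call a mark of $Y$ *far* if it is near no cluster.

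We next separate the places where $x$ and $c$ differ. For each cluster, take the smallest interval containing its entries and its near marks. Every point of this interval is within $\Delta$ of an entry of the cluster. Consequently, these intervals are disjoint and contain no far mark. Each has length $O(\Delta)$, and so contains $O(1)$ marks of $Y$.

The intervals and the far marks are pairwise at distance at least $D$. Indeed, two marks are at least $D$ apart. An entry is more than $\Delta$ from every entry of another cluster, and from every mark that is not near its own cluster.

The word $c$ arises from $x$ by undoing $s$ and then applying $Y$. The script shifts indices by at most $2t$, and $D>k+8t$. Hence the changes belonging to different intervals and far marks act on separate parts of $x$. We describe them as follows.

1. Each far mark transfers to a mark of $x$ by Claim 6.
2. Each of the $g$ clusters that is not a defect consists of a single edit. Undoing it is one edit of $x$. We replace this edit by the equivalent mark, at most $k$ positions to its right.
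3. Each defect, together with its near marks, replaces a substring of $x$ of length $O(\Delta)$ by a word at distance $O(1)$ from that substring. There are $\widetilde O(n)$ possible replacements of this form.

Let $X'$ be the set of marks from items 1 and 2. Those from item 1 are pairwise at least $D$ apart by Claim 6. One from item 2 is at least $\Delta-4t-k\ge D$ from each mark of item 1, and at least $2\Delta-4t-k\ge D$ from every other mark of item 2. Thus $X'$ is a marking of $x$.

Given $x$, the marking $X'$ and the $h+h'$ replacements of item 3 determine $c$.

The marking $Y$ has $|X'|-g$ far marks and at least $h$ near marks. By Claim 7,
$$m_x(c)=\frac{\lambda^{|Y|}}{Z(y)}\le\frac{2\lambda^{|X'|-g+h}}{Z(x)}=2\,n^{\gamma(g-h)}P_x(X').$$
Sum over $X'$ and over the replacements. The words $c$ with a given triple $(g,h,h')$ then contribute
$$\widetilde O\bigl(n^{h+h'+\gamma(g-h)}\bigr).$$
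Using (2) and $\gamma\le1/2$, we obtain
$$h+h'+\gamma(g-h)\le2t\gamma+(h+h')(1-2\gamma)\le2t\gamma+(j-1)(1-2\gamma).$$
There are $O(1)$ triples, which completes the proof. ∎

**Lemma 10.** *Uniformly over $x\in\mathcal W$, the sum of $\prod_{a=0}^{\ell}P_{x_a}(X_a)$ over all tangled configurations with $x_0=x$ is*
$$\widetilde O\bigl(n^{(\ell+1)(t-j\gamma)}\bigr).$$

*Proof.* Given $x$, the script that undoes $s_0$ and the scripts $s_1,\dots,s_\ell$ determine $z,x_1,\dots,x_\ell$. Combine the positions of all these scripts into one list, and call its clusters *global*.

Suppose the list has $E\le(\ell+1)t$ entries and $E-e$ global clusters. We can specify the scripts by one position per global cluster, $O(\Delta)$ choices for every other position, and $O(1)$ further choices. Hence the number of script tuples with a given value of $e$ is
$$\widetilde O\bigl(n^{(\ell+1)t-e}\bigr). \tag{3}$$

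Fix such a tuple and indices $a\ne b$. Each cluster of $s_{ab}$ lies inside one global cluster. A global cluster with $f\ge2$ entries contains at most $f-1$ clusters of $s_{ab}$. Indeed, either one of its entries does not belong to $s_{ab}$, or all of them do and they form a single cluster. Therefore at most $e$ clusters of $s_{ab}$ lie in global clusters with more than one entry.

Now suppose that $e<j$ and that the configuration is tangled. Then, for every $a$, at least $j-e$ singleton global clusters have a mark of $X_a$ near them. These marks are distinct, and there are only $O(\Delta)$ marks of $x_a$ near the singleton global clusters. By Claim 7, this event has $P_{x_a}$-probability $\widetilde O(\lambda^{j-e})$.

Multiplying over the $\ell+1$ members and using (3), the contribution of this value of $e$ is
$$\widetilde O\bigl(n^{(\ell+1)t-e-(\ell+1)\gamma(j-e)}\bigr).$$
Since $(\ell+1)\gamma\le1$, the exponent is at most $(\ell+1)(t-j\gamma)$.

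If $e\ge j$, then $e\ge(\ell+1)\gamma j$, and (3) alone gives the same bound. Summing over the $O(1)$ values of $e$ completes the proof. ∎

**Theorem 11.** *For every integer $1\le j\le t$ and every $0<\gamma\le1/(\ell+1)$, there is a $(t,\ell)$-list indel code with redundancy at most $\rho\log n+O(\log\log n)$, where*
$$\rho=\max\Bigl\{\,t+2t\gamma+(j-1)(1-2\gamma),\ \ \frac{\ell+1}{\ell}\,(t-j\gamma)\Bigr\}.$$

*Proof.* Set $p=n^{-\rho}(\log n)^{-A}$ for a large constant $A$. Since $\rho>t$ and $Q=O(n^t)$, we have $\theta=pQ\le1$ for large $n$. Fix $x\in\mathcal W$.

By Corollary 4, the markings of $x$ have distinct centers, so they are selected independently. Their selection probabilities sum to $p$. Hence at least one is selected with probability at least $p-p^2/2$.

The selection of $(x,X)$ is independent of $U_{c'}$ for every $c'$ other than its center. By Lemma 9, the expected number of markings of $x$ that are selected and then discarded by (R1) is at most
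$$p\,\theta\sum_{c'}m_x(c')=p\,(\log n)^{-A}\,\widetilde O\bigl(n^{t-\rho+2t\gamma+(j-1)(1-2\gamma)}\bigr).$$

A configuration with pairwise distinct centers has all its members selected with probability $p^{\ell+1}\prod_aP_{x_a}(X_a)$. By Lemma 10, the expected number of markings of $x$ discarded by (R2) is at most
$$p\,(\log n)^{-A\ell}\,\widetilde O\bigl(n^{(\ell+1)(t-j\gamma)-\ell\rho}\bigr).$$

By the definition of $\rho$, both exponents of $n$ are nonpositive. The hidden logarithmic factors do not depend on $A$. Thus, for $A$ large enough, each of the two expectations is at most $p/8$.

It follows that $\Pr[x\in\mathcal C]\ge p/2$, and so $\mathbb E|\mathcal C|\ge p\,q^n/4$. Some outcome has at least this many codewords. By Lemma 8, it is a $(t,\ell)$-list indel code. ∎

*Proof of Theorem 1.* Write $v=v_\ell$. This number is a root of $(\ell-1)v^2-4\ell v+2=0$, which can be rearranged as
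$$c_\ell=1+2v-v^2=\frac{\ell+1}{\ell}\Bigl(1-\frac{v^2}{2}\Bigr). \tag{4}$$
For $\ell\ge2$ we have $0<\sqrt{4\ell^2-2\ell+2}<2\ell$, and therefore $1/(2\ell)<v<1/\ell$.

Apply Theorem 11 with $\gamma=v/2$ and $j=\lceil vt\rceil$. These values are admissible, because $\gamma<1/(2\ell)\le1/(\ell+1)$ and $1\le j\le t$.

Since $j-1<vt$, the first term in the maximum is at most
$$t\bigl(1+v+v(1-v)\bigr)=c_\ell t.$$
Since $j\ge vt$, the second term is at most
$$\frac{\ell+1}{\ell}\,t\Bigl(1-\frac{v^2}{2}\Bigr)=c_\ell t.$$
Finally, (4) gives
$$1+\frac1\ell-c_\ell=\frac{\ell+1}{2\ell}\,v^2>\frac1{8\ell^2}. \qquad ∎$$

The entries of the table in Section I follow from Theorem 11 with $\ell=2$. For $t=2,3,4$, take $(j,\gamma)=(1,\tfrac2{11})$, $(1,\tfrac15)$ and $(2,\tfrac19)$, respectively.

## VIII. Conclusion

We have shown that random coding does not give the optimal redundancy for list decoding from insertions and deletions, at any fixed list size $\ell\ge2$ and over any fixed alphabet. The saving is proportional to the number of errors. It comes from two facts: the indel metric agrees with a Hamming metric on sparse modifications of a center, and many conflicts can be charged to a single competing center.

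The optimal coefficient remains undetermined between $t$ and $c_\ell t$. It would be interesting to know whether the saving over $1+1/\ell$ can be raised from order $1/\ell^2$ to order $1/\ell$, and whether our bound can be attained with efficient encoding and decoding. Substitutions would require a further idea. Lemma 3 uses the fact that two different single indels of a word give words at distance at least two, and this fails once substitutions are allowed.
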